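# On the tadpole conjecture for divisors on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth surface in a large multiple of a polarization on a smooth projective threefold, and let $\delta$ be a divisor class on $X$. We prove that the codimension of the Noether–Lefschetz locus of $\delta$ is at most $2+\varepsilon$ times the absolute value of the square of its vanishing part. The constant $2$ is optimal on every threefold. This is the tadpole conjecture for abelian fluxes on smooth branes, with slope $1/4$.

We also show that a class of small square is a difference of curves of small degree, modulo classes from the threefold. For surfaces in $\mathbb P^3$ we give an exact inequality, valid in every degree $d\ge4$.

## 1 Introduction

The tadpole conjecture predicts that an integral Hodge class can impose many conditions on moduli only if its self-intersection is proportionally large. It was put forward by Bena, Blåbäck, Graña and Lüst [BBGL21], and Hodge-theoretic formulations appear in [GM23, FL26]. One of its original forms, [BBGL21, Conjecture 3b], concerns a divisor class (a worldvolume flux) on a surface (a D7-brane) moving in a threefold, as the number of moduli of the surface grows. In this article we prove that form for line bundles on smooth surfaces, and we find the best constant.

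Let $Y$ be a smooth complex projective threefold with an ample class $H$. Let $X\in|nH|$ be smooth and let $\delta\in H^2(X,\mathbb Z)$ be a Hodge class. Write $\delta_{\rm van}$ for the part of $\delta$ orthogonal to $H^2(Y)$, and put $q=-\delta_{\rm van}^2$. Let $\mathrm{NL}(\delta)\subset|nH|$ be the locus where $\delta$ remains of type $(1,1)$. We prove that
$$\operatorname{codim}\mathrm{NL}(\delta)\le(2+\varepsilon)\,q\tag{1.1}$$
for all $X$ and $\delta$, once $n\ge n_0(Y,H,\varepsilon)$ (Theorem 4.1). This is the actual codimension, so conditions of higher order are counted. Determinantal surfaces show that $2$ cannot be lowered on any threefold (Proposition 4.2).

A supersymmetric flux $F$ is a primitive class that differs from such a $\delta$ by a class from $Y$. Its charge $Q=-F^2/2$ is at least $q/2$. Thus (1.1) says that $F$ stabilizes at most $(4+2\varepsilon)Q$ moduli. The constant $4$ is the one proposed in the refined conjecture of [Be+24], see also [FL26, §2.4].

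Earlier bounds, obtained for the singular branes of orientifolds, assume that the flux is given by a rational curve [CDE09] or by a curve of fixed genus [BBG22]. The difficulty is that the charge drops as the genus grows. We make no assumption on the curves that represent $\delta$.

### 1.1 Outline of the method

Let $L$ be a line bundle with class $\delta$. The product of a section of a twist of $L$ and a section of a twist of $L^{-1}$ is the equation of a surface through a curve that represents $\delta$ modulo $H$. Such equations are tangent to $\mathrm{NL}(\delta)$; in projective space see [MS21, Proposition 2.2]. We show that their whole span is tangent to an actual family (Proposition 2.1).

Riemann–Roch tells us how many sections there are, in terms of $q$. A three-dimensional Brunn–Minkowski inequality then bounds the span of their products from below. This gives (1.1) up to an error $O(n^2)$. When $q$ is small the error is too large, and we work instead with the curves of least degree that represent $\delta$.

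### 1.2 Classes of small square

If $q$ is a small multiple of $n^3$ or less, then $\delta$ is a difference of curves of total degree at most $33q/n$, modulo classes from $Y$ (Theorem 4.3).

Feyzbakhsh and Thomas [FT21], building on Toda [Tod13], proved that a nonzero primitive divisor class has square at most $-2n+4$, provided $Y$ satisfies certain cases of the Bayer–Macrì–Toda conjecture. Voisin's appendix to [FT21] treats $\mathbb P^3$ by classical methods. For large $n$, very ample $H$ and classes not coming from $Y$, we obtain this bound on every threefold (Corollary 4.4). Recent inequalities of Bayer–Macrì–Toda type [OAI26, LLPZ26] may give another route to that corollary. We do not use them.

### 1.3 Surfaces in projective space

On a surface of degree $d$ in $\mathbb P^3$, the periods of $\delta$ define an Artinian Gorenstein algebra. We prove that its length is at most $dq$ (Theorem 5.1). It follows that $\delta$ imposes fewer than $2q$ first order conditions, with no error term.

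### 1.4 Limits of the result

We do not treat Calabi–Yau fourfolds, non-abelian fluxes, or the singular branes of [CDE09, BBG22]. The number $n_0$ is not made explicit. The examples that show optimality fix all but $O(n^2)$ of the moduli, whose number has order $n^3$. We do not claim that the constant is optimal among classes that fix every modulus.

### 1.5 Notation

We write $\delta=c_1(L)=\beta|_X+\delta_{\rm van}$ with $\beta\in\mathrm{NS}(Y)_{\mathbb Q}$. The Hodge index theorem gives $q\ge0$, with equality only if $\delta_{\rm van}=0$. We regard $\mathrm{NL}(\delta)$ as a germ at $X$ in $|X|$.

In Sections 2 and 3 we replace $H$ by a very ample multiple. Then $X\equiv nH$, where $n$ is a large rational number with bounded denominator. We put $r=H^3$ and measure degrees with $H$. The letter $c$ and all implied constants depend only on $(Y,H)$. We fix an integer $k>3$, independent of $X$, such that $K_Y+(k-3)H$ and $(\lceil n\rceil+k)H-X$ are very ample.

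Twisting $L$ by $\operatorname{Pic}(Y)$ changes neither $q$ nor $\mathrm{NL}(\delta)$. We may therefore keep $\beta$ bounded, so that $\deg L=O(n)$. For $|t|\le2n$, Riemann–Roch gives
$$\chi(L(t))=\frac r6\big(t^3+(n-t)^3\big)-\frac q2+O(n^2),\qquad \dim|X|=\frac{rn^3}6+O(n^2).\tag{1.2}$$

## 2 Deforming a surface with its curves

In this section we construct deformations of $(X,L)$ from pairs of sections and count them.

### 2.1 A family attached to two linear series

**Proposition 2.1.** *Let $A$ be a line bundle on $X$ and $G$ an ample line bundle on $Y$. Put $V=H^0(X,A)$ and $W=H^0(X,A^{-1}\otimes\mathcal O_X(X)\otimes G^{-1})$. Then $\dim\mathrm{NL}(c_1(A))$ is at least the rank of the multiplication map*
$$\mu\colon V\otimes W\otimes H^0(Y,G)\to H^0(X,\mathcal O_X(X)).$$

*Proof.* Regard $A$ as a sheaf on $Y$. Since $W=\operatorname{Ext}^1_Y(A,G^{-1})$, there is a universal extension
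$$0\to W^\vee\otimes G^{-1}\xrightarrow{\ \iota\ }\mathcal P\to A\to0.$$
Kodaira vanishing gives $H^1(G^{-1})=0$, so we can lift $V$ to $H^0(\mathcal P)$. Each $\tau\in V\otimes W\otimes H^0(G)$ then defines a map $W^\vee\otimes G^{-1}\to\mathcal P$. We compute the cokernel of $\iota+\tau$.

Work locally. Let $f$ be an equation of $X$, and lift a basis of $W$ to functions $w_i$ on $Y$. The sheaf $\mathcal P$ is generated by a lift $e$ of a generator of $A$ and by the dual basis $\epsilon_i$, with the single relation $fe=\sum w_i\epsilon_i$. Write $\tau(\epsilon_i)=a_ie+\sum_jb_{ij}\epsilon_j$. The vector $a$ and the matrix $b$ are linear in $\tau$, and $\sum w_ia_i$ restricts to $\mu(\tau)$ on $X$.

For small $\tau$, the relations $(1+b)\epsilon=-ae$ eliminate the $\epsilon_i$. So the cokernel is locally $\mathcal O/(f_\tau)$, where
$$f_\tau=f+w^t(1+b)^{-1}a=f+\sum w_ia_i+O(\tau^2).$$
As $Y$ is compact, for $\tau$ in a small ball the cokernels form a family of line bundles on smooth surfaces $X_\tau$. Each cokernel has the same class as $A$ in $K(Y)$, so $X_\tau\in|X|$. Thus $\tau\mapsto X_\tau$ maps the ball to $\mathrm{NL}(c_1(A))$, and its differential at $0$ is $\mu$. ∎

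### 2.2 Products of linear series

Choose a general $x_0\in H^0(Y,H)$, and then a very general $x_1$. Put $C=X\cap\{x_0=0\}$ and $\Gamma=C\cap\{x_1=0\}$. The curve $C$ is smooth and irreducible, and $\Gamma$ consists of $rn$ points.

Call a space $U$ of sections on $\Gamma$ *uniform* if any $\dim U$ points of $\Gamma$ impose independent conditions on it. As $x_1$ varies, the monodromy of $\Gamma$ is the full symmetric group [ACGH85, III.1]. Hence any space that is constructed algebraically from $x_1$ and fixed linear series on $C$ is uniform. We use the following lemma of Castelnuovo.

**Lemma 2.2.** *If $U_1,\dots,U_s$ are nonzero and uniform, then*
$$\dim U_1\cdots U_s\ge\min\Big(rn,\ 1+\sum(\dim U_i-1)\Big).$$

*Proof.* Take that many points of $\Gamma$, and let $p$ be one of them. Divide the others into sets of sizes at most $\dim U_i-1$. Some element of $U_i$ vanishes on the $i$-th set and not at $p$. The product of these elements is nonzero at $p$ and zero at the other chosen points. ∎

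The next proof records orders of vanishing along a flag, as in the theory of Newton–Okounkov bodies [KK12, LM09]. The device of adding a cube to a sumset is used in [GT06].

**Proposition 2.3.** *Let $A,A'$ be line bundles on $X$ such that $K_X-A-A'-3H$ is globally generated. Put $V=H^0(A)$ and $W=H^0(A')$, and let $U$ be the restriction of $H^0(Y,3H)$ to $X$. Then*
$$\dim VWU\ge8\min(\dim V,\dim W).$$

*Proof.* We may assume that $V$ and $W$ are nonzero. For a space $T$ of sections of a line bundle on $X$, take the elements divisible by $x_0^u$, divide, and restrict to $C$. Of the resulting sections, take those divisible by $x_1^v$, divide, and restrict to $\Gamma$. This gives a uniform space $T_{u,v}$, and $\dim T=\sum\dim T_{u,v}$. Hence the set
$$\Delta(T)=\{(u,v,w)\in\mathbb Z_{\ge0}^3: w<\dim T_{u,v}\}$$
has $\dim T$ elements.

Each $(VWU)_{u,v}$ has dimension less than $rn$. Indeed, it consists of restrictions of sections of a line bundle $M$ on $C$ such that $K_C+\Gamma-M$ is globally generated. After multiplication by a section of this bundle with no zero on $\Gamma$, its elements become residues of meromorphic forms, and these sum to zero.

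For $a,b\in\{0,1\}$ we have $\dim U_{a,b}\ge2$ and
$$V_{u,v}\,W_{u',v'}\,U_{a,b}\subset(VWU)_{u+u'+a,\,v+v'+b}.$$
If the first two factors are nonzero, Lemma 2.2 shows that the product has dimension at least $\dim V_{u,v}+\dim W_{u',v'}$. Therefore
$$\Delta(VWU)\supset\Delta(V)+\Delta(W)+\{0,1\}^3.$$
The cardinality of the right-hand side is the volume of the Minkowski sum of $\Delta(V)+[0,1]^3$ and $\Delta(W)+[0,1]^3$. By the Brunn–Minkowski inequality it is at least $\big((\dim V)^{1/3}+(\dim W)^{1/3}\big)^3$. ∎

### 2.3 Classes of large square

**Corollary 2.4.** *We have $\operatorname{codim}\mathrm{NL}(\delta)\le2q+O(n^2)$.*

*Proof.* Put $A_t=L(t)$ and $A'_t=L^{-1}\otimes\mathcal O_X(X)(-t-k)$. Let $v(t)=h^0(A_t)$ and $w(t)=h^0(A'_t)$. Since $K_X-A_t-A'_t-3H=K_Y+(k-3)H$, Proposition 2.3 applies. Together with Proposition 2.1 for $G=kH$, it gives
$$\dim\mathrm{NL}(\delta)\ge8\min(v(t),w(t))\quad\text{for every }t.$$

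For $|t|\le2n$, these line bundles have degree $O(n^2)$ on $C$ and on a smooth member of $|K_Y+kH|$ restricted to $X$. Restricting to these curves shows two things. First, $v$ and $w$ change by $O(n^2)$ when $t$ increases by one. Second,
$$h^2(A_t)=h^0(A'_t+K_Y+kH)\le w(t)+O(n^2).$$
Since $t^3+(n-t)^3\ge n^3/4$, equation (1.2) gives
$$v(t)+w(t)\ge\frac{rn^3}{24}-\frac q2-O(n^2).$$

For reasons of degree, $v(t)=0$ if $t<-c$ and $w(t)=0$ if $t>n+c$. So for some intermediate $t$ we have $|v(t)-w(t)|=O(n^2)$. This $t$ gives $\dim\mathrm{NL}(\delta)\ge rn^3/6-2q-O(n^2)$. Compare with $\dim|X|$. ∎

## 3 Representing small classes by small curves

We now treat classes with $q=o(n^3)$. We first find a representative of degree $o(n^2)$, and then study a representative of least degree.

### 3.1 Finding a first curve

**Lemma 3.1.** *For integers $1\le t\le n$ we have $h^0(L(t))\ge rt^3/6-q/2-O(n^2)$.*

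*Proof.* Let $A=K_X\otimes L^{-1}(-\lfloor n\rfloor)$, which has degree $O(n)$. By (1.2) and Serre duality, it suffices to show that $h^0(X,A(s))\le rs^3/6+O(n^2)$ for $0\le s<n$. We have $h^0(X,A(s))\le\sum_{j\le s}h^0(C,A(j))$. The terms are nondecreasing in $j$ and vanish for $j<-c$. So it suffices to prove
$$h^0(C,A(j))\le rj^2/2+O(n)\qquad(0\le j<n).\tag{3.1}$$

The set $\Gamma$ is a divisor of degree $rn$ on the curve $Y\cap\{x_0=x_1=0\}$, which has degree $r$ and fixed genus. Serre vanishing and Riemann–Roch on this curve show that $\Gamma$ imposes at least $\min(rn,rt-c)$ conditions on $H^0(Y,tH)$, for every $t\ge0$.

Let $g(i)=h^0(C,A(i))-h^0(C,A(i-1))$. This is the dimension of the restriction of $H^0(C,A(i))$ to $\Gamma$. Lemma 2.2 gives
$$g(i')\ge\min\big(rn,\ g(i)+r(i'-i)-c\big)\quad\text{if }i'\ge i\text{ and }g(i)>0.$$
If $g(j)\le rj$, it follows that $g(i)\le\max(0,ri+c)$ for all $i\le j$. Summing gives (3.1).

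If $g(j)>rj$, it follows that $rn-g(i)\le\max(0,r(n-i)+c)$ for all $i>j$. Hence
$$h^1(C,A(j))=\sum_{i>j}(rn-g(i))\le r(n-j)^2/2+O(n).$$
Since $\chi(C,A(j))=rnj-rn^2/2+O(n)$, we again obtain (3.1). ∎

### 3.2 Minimal pairs

**Definition 3.2.** A *minimal pair* for $L$ consists of effective divisors $Z_1,Z_2$ on $X$, possibly zero, such that
$$L\simeq N|_X\otimes\mathcal O_X(Z_1-Z_2)\quad\text{for some }N\in\operatorname{Pic}(Y),$$
with $e=\deg Z_1+\deg Z_2$ as small as possible.

The two divisors have no common component, so $Z_1\cdot Z_2\ge0$.

For the rest of this section we consider a sequence of pairs $(X,L)$ with $n\to\infty$ and $q=o(n^3)$. By Lemma 3.1, $L(t)$ has a nonzero section for some $t=o(n)$. Hence $e=o(n^2)$. Put
$$j=\Big\lceil\frac n2+\frac{4e}{rn}\Big\rceil=\Big(\frac12+o(1)\Big)n.$$
The following argument is Reider's method [Rei88], carried out on the threefold.

**Lemma 3.3.** *Let $Z$ be $Z_1$ or $Z_2$. For large $n$ we have $H^0(Z,\mathcal O_Z(Z+X-jH))=0$, and*
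$$-Z^2=2h^0\big(Z,\mathcal O_Z(K_Y+jH)\big)-(2j-n)\deg Z-K_Y\cdot Z.\tag{3.2}$$

*Proof.* Suppose that there is a nonzero section. Let $Z''$ be a maximal subdivisor of $Z$ on which it vanishes. Put $Z'=Z-Z''\ne0$ and $e'=\deg Z'$. The section comes from a section of
$$\mathcal O_{Z'}(Z'+X-jH)=\det N_{Z'/Y}\otimes\mathcal O(-j)$$
that generates this sheaf outside a finite set. We have $H^1(Y,-jH)=H^2(Y,-jH)=0$. The Serre construction [Har80, §4] therefore gives a reflexive sheaf
$$0\to\mathcal O_Y\to\mathcal F\to I_{Z'}(j)\to0$$
with $c_1(\mathcal F)=jH$ and $c_2(\mathcal F)\cdot H=e'$.

Since $4e'<j^2r$, Bogomolov's inequality [HL10, Theorem 7.3.1] shows that $\mathcal F$ is not slope semistable. So there is a saturated subsheaf $M\subset\mathcal F$ of rank one with $M\cdot H^2>jr/2$. It is reflexive, hence invertible, and it maps nontrivially to $I_{Z'}(j)$. Thus $Z'$ lies on a surface $D\in|jH-M|$ with $0<s:=D\cdot H^2<jr/2$.

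The quotient $\mathcal F/M$ is an ideal sheaf of codimension at least two twisted by $D$. Computing $c_2$ and using the Hodge index theorem, we get
$$e'\ge(jH-D)\cdot D\cdot H\ge s(j-s/r).$$
Since $s/r<j/2$, this gives $s<2e'/j<4e/n$. Then $j-s/r>n/2$ by the choice of $j$, and so $e'>sn/2$.

As $s=o(n)$, the surface $D$ does not contain $X$. Hence $D|_X=Z'+Z^\sharp$, with $Z^\sharp$ effective of degree $ns-e'<e'$. Now $Z\sim D|_X+Z''-Z^\sharp$ and $\deg Z''+\deg Z^\sharp<\deg Z$. This contradicts minimality.

For (3.2), note that $\omega_Z=\mathcal O_Z(Z+X+K_Y)$. By Riemann–Roch, $\mathcal O_Z(Z+X-jH)$ has Euler characteristic
$$\tfrac12\big(Z^2-(2j-n)\deg Z-K_Y\cdot Z\big).$$
Its $h^0$ is zero, and its $h^1$ equals $h^0(\mathcal O_Z(K_Y+jH))$ by duality. ∎

### 3.3 The Hilbert function of a minimal pair

We need a weak form of Macaulay's growth bound.

**Lemma 3.4.** *Let $M$ be a finitely generated graded module over a polynomial ring in $v$ variables, generated in degrees at most $a$. Then $\dim M_t\big/\binom{t-a+v-1}{v-1}$ is nonincreasing for $t\ge a$.*

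*Proof.* After truncating and shifting, we may assume that $M$ is generated in degree $a=0$. Passing to an initial submodule, we may assume that $M$ has a monomial basis closed under division. Count the pairs $(y^\alpha,y^\alpha/y_i)$, with $y^\alpha$ a basis monomial of degree $t+1$, with weight $\alpha_i$. This gives $(t+1)\dim M_{t+1}\le(t+v)\dim M_t$. ∎

**Proposition 3.5.** *Along any sequence with $n\to\infty$ and $q=o(n^3)$,*
$$ne\le(32+o(1))\,q\qquad\text{and}\qquad\operatorname{codim}\mathrm{NL}(\delta)\le(2+o(1))\,q.$$

*Proof.* Both claims are clear when $e=0$, so assume $e>0$. Let $B=\bigoplus_{t\ge0}H^0(Y,tH)$, and let $B_i$ be its image in $\bigoplus_tH^0(Z_i,tH)$. Let $h_i$ be the Hilbert function of $B_i$. Put $h=h_1+h_2$ and $m=j-k$.

Fix four sections of $H$ with no common zero. They generate a polynomial ring $S$, over which $B$, and hence each $B_i$, is generated in degrees at most $c$.

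*Step 1: $q\ge2h(m)-o(ne)$.* Write $[Z_1-Z_2]=\gamma|_X+\delta_{\rm van}$ with $\gamma\in\mathrm{NS}(Y)_{\mathbb Q}$. For a fixed divisor $D$ on $Y$ we have
$$n\,\gamma\cdot D\cdot H=(Z_1-Z_2)\cdot D=O(e).$$
The form $(D,D')\mapsto D\cdot D'\cdot H$ is nondegenerate on $\mathrm{NS}(Y)_{\mathbb Q}$, so $\gamma=O(e/n)$. Therefore
$$q=-(Z_1-Z_2)^2+n\gamma^2H\ge-Z_1^2-Z_2^2-O(e^2/n).$$
Multiplication by a general section of $K_Y+kH$ shows that $h^0(\mathcal O_{Z_i}(K_Y+jH))\ge h_i(m)$. Now apply (3.2), and use $2j-n=o(n)$ and $e=o(n^2)$.

*Step 2: $h(m)\ge(1/64-o(1))\,ne$.* The general section $x_0$ is not a zero divisor on $B_i$. So $h_i$ is nondecreasing, and $h_i(t)-h_i(t-1)$ is at least the number of conditions that $Z_i\cap C$ imposes on $H^0(Y,tH)$.

For $t\ge n+c$, the Koszul complex of $C$ and Kodaira vanishing show that $H^0(Y,tH)\to H^0(C,tH)$ is onto. Moreover, $Z_i\cap C$ imposes $\deg Z_i$ conditions on $H^0(C,tH)$ once
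$$trn-e>\deg K_C=rn^2+O(n).$$
Thus $h(t)-h(t-1)\ge e$ for $t\ge(1+o(1))n$, and $h(\lfloor2n\rfloor)\ge(1-o(1))ne$. Lemma 3.4 with $v=4$ gives $h(\lfloor2n\rfloor)\le(4^3+o(1))h(m)$, which proves the step.

Steps 1 and 2 together give
$$q\ge(2-o(1))\,h(m),\tag{3.3}$$
and the first inequality of the proposition follows.

*Step 3: $h(\lceil n\rceil+k)\le(4+o(1))\,h(m)$.* By (3.3) we have $h(m)=o(n^3)$. So we can choose $\sigma=o(n)$ with $\dim S_\sigma>h(m)\ge h(\sigma)$. Then some nonzero form in $S_\sigma$ annihilates $B_i$. After a linear change of variables, this form is monic in the last variable. Hence $B_i$ is generated over a polynomial ring in three variables in degrees at most $\sigma+c=o(n)$. Apply Lemma 3.4 with $v=3$.

*Step 4: conclusion.* Near $X$, every member of $|X|$ that contains $Z_1$ and $Z_2$ lies in $\mathrm{NL}(\delta)$. The number of linear conditions to contain $Z_i$ is at most $h_i(\lceil n\rceil+k)$, as one sees by multiplying by a general section of $(\lceil n\rceil+k)H-X$. So
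$$\operatorname{codim}\mathrm{NL}(\delta)\le h(\lceil n\rceil+k)\le(4+o(1))h(m)\le(2+o(1))q.\qquad∎$$

## 4 The tadpole inequality

We return to an arbitrary ample class $H$. Replacing $H$ by a multiple changes neither $q$ nor the product $ne$.

**Theorem 4.1.** *Let $(Y,H)$ be a smooth polarized complex projective threefold and let $\varepsilon>0$. There is an $n_0$ such that the following holds for $n\ge n_0$. For every smooth $X\in|nH|$ and every Hodge class $\delta\in H^2(X,\mathbb Z)$, each component of $\mathrm{NL}(\delta)$ has codimension at most $(2+\varepsilon)\,|\delta_{\rm van}^2|$.*

*Proof.* The number $q$ is constant under parallel transport. By moving $X$ to a general point of a given component, we reduce to bounding the codimension of the germ.

Suppose that $\operatorname{codim}\mathrm{NL}(\delta)>(2+\varepsilon)q$ along a sequence with $n\to\infty$. Corollary 2.4 gives $\varepsilon q=O(n^2)$. So Proposition 3.5 applies and yields a contradiction. ∎

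**Proposition 4.2.** *On every $(Y,H)$ there is a sequence with $n\to\infty$ along which $\operatorname{codim}\mathrm{NL}(\delta)/q\to2$.*

*Proof.* We may assume that $H$ is very ample. Take a general $n\times n$ matrix of sections of $H$. Its locus of corank two has codimension four, and so is empty. Its determinant thus defines a smooth surface $X$, which carries a line bundle
$$0\to\mathcal O_Y(-1)^{\oplus n}\to\mathcal O_Y^{\oplus n}\to L\to0.$$

Put $\gamma=\delta-X/2$ and let $i\colon X\to Y$ be the inclusion. Grothendieck–Riemann–Roch gives
$$i_*\big(e^{\gamma}(1+X^2/24)\big)=n(1-e^{-H}).$$
In codimension two this says that $\gamma=-H/2+\delta_{\rm van}$. In codimension three it says that $\gamma^2/2+rn^3/24=rn/6$. Hence $q=r(n^3-n)/12$.

The bundle $L$ extends along every tangent vector to $\mathrm{NL}(\delta)$. Each such vector is therefore induced by a first order deformation of $L$ as a sheaf on $Y$. The resolution shows that $\dim\operatorname{Ext}^1_Y(L,L)=O(n^2)$. So $\operatorname{codim}\mathrm{NL}(\delta)=rn^3/6+O(n^2)$. ∎

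**Theorem 4.3.** *There are $\theta>0$ and $n_0$, depending on $(Y,H)$, with the following property. If $n\ge n_0$ and $q\le\theta n^3$, then $L\simeq N|_X\otimes\mathcal O_X(Z_1-Z_2)$, where $N\in\operatorname{Pic}(Y)$ and $Z_1,Z_2$ are effective with $\deg Z_1+\deg Z_2\le33q/n$.*

*Proof.* Otherwise there would be counterexamples with $n\to\infty$ and $q/n^3\to0$. This contradicts Proposition 3.5. ∎

**Corollary 4.4.** *Suppose that $\delta\cdot H=0$ and $\delta_{\rm van}\ne0$. For large $n$ we have $\delta^2\le-2n+O(1)$. If $H$ is very ample, then $\delta^2\le-2n+4$.*

*Proof.* We may assume that $\delta^2\ge-2n$. Since $\beta\cdot H^2=0$, the Hodge index theorem gives $q\le-\delta^2\le2n$. By Theorem 4.3, a minimal pair has bounded degree. The equation
$$n\,N\cdot H^2+\deg Z_1-\deg Z_2=0$$
then forces $N\cdot H^2=0$ and $\deg Z_1=\deg Z_2$. This common degree is positive because $\delta_{\rm van}\ne0$.

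The form $N\mapsto N^2H$ is negative definite on the lattice of numerical classes with $N\cdot H^2=0$. So $nN^2H+2N\cdot(Z_1-Z_2)\le0$ for large $n$. By adjunction,
$$\delta^2\le Z_1^2+Z_2^2=\sum_i\big(2p_a(Z_i)-2-K_Y\cdot Z_i-n\deg Z_i\big).$$
The arithmetic genus of a curve in projective space is bounded above in terms of its degree. Hence both $Z_i$ have degree one, and $\delta^2\le-2n+O(1)$.

If $H$ is very ample, then each $Z_i$ is a line, and $2p_a(Z_i)-2-K_Y\cdot Z_i=\deg N_{Z_i/Y}\le2$. ∎

## 5 Surfaces in projective space

Let $X=\{f=0\}\subset\mathbb P^3$ be smooth of degree $d\ge4$, let $S=\mathbb C[x,y,z,w]$, and assume $q>0$. For $p\in S_{2d-4}$, let $\omega_p$ be the Griffiths residue of $p\Omega/f^2$, where $\Omega$ generates $H^0(\Omega^3_{\mathbb P^3}(4))$. Define an ideal $I\subset S$ by
$$I_j=\Big\{p\in S_j:\int_\delta\omega_{pp'}=0\text{ for all }p'\in S_{2d-4-j}\Big\}.$$
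The quotient $R_\delta=S/I$ is Artinian Gorenstein with socle in degree $2d-4$. The space $I_d$ is the Zariski tangent space to the Hodge locus of $\delta$ in $S_d$. See [Voi03, §6.2] and [MS21, §2.1].

**Theorem 5.1.** *We have $\dim R_\delta\le dq=(\delta\cdot H)^2-d\,\delta^2$.*

*Proof.* We use the spectral correspondence, as in [BNR89]. Choose coordinates so that $f$ is monic in $w$, and let $\pi$ be the projection from $(0:0:0:1)$ to $\mathbb P^2$. The bundle $E=\pi_*L$ has rank $d$, and multiplication by $w$ gives $\varphi\colon E\to E(1)$. Away from the centre of projection, $L$ is the cokernel of $w-\varphi\colon\pi^*E(-1)\to\pi^*E$, and $\det(w-\varphi)=f$.

Let $m<0$. For $u\in H^0(\mathcal End\,E(m))$ put
$$p(u)=\operatorname{tr}\big(u\cdot\operatorname{adj}(w-\varphi)\big)\in S_{m+d-1}.$$
For $g\in S_{1-m}$ and small $\tau$, the cokernel of $w-\varphi+\tau gu$ is a line bundle on a smooth surface with equation $f+\tau g\,p(u)+O(\tau^2)$. So $S_{1-m}\,p(u)\subset I_d$. Since $d\le2d-4$, this implies $p(u)\in I$.

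Expanding in $w$ shows that $p(u)=0$ if and only if $\operatorname{tr}(u\varphi^i)=0$ for all $0\le i<d$. Because $L$ is invertible, $\varphi$ is cyclic on every fibre. Its centralizer is therefore $\pi_*\mathcal O_X$, and the orthogonal complement of its powers is the image $\mathcal G$ of $\operatorname{ad}\varphi$. We obtain an exact sequence of bundles
$$0\to\pi_*\mathcal O_X(-1)\to\mathcal End\,E(-1)\to\mathcal G\to0,$$
and $\ker p=H^0(\mathcal G(m))$. The bundle $\pi_*\mathcal O_X=\bigoplus_{i<d}\mathcal O(-i)$ has no $H^1$ in any twist. Hence
$$\dim I_{m+d-1}\ge h^0(\mathcal End\,E(m))-h^0(\mathcal End\,E(m-1)).$$

Sum this over $m\le-1$ and over $m\le-2$. By Serre duality, $h^0(\mathcal End\,E(-2))=h^2(\mathcal End\,E(-1))$. Therefore
$$\sum_{j\le d-2}\dim I_j+\sum_{j\le d-3}\dim I_j\ \ge\ \chi(\mathcal End\,E(-1))=2d\,\mathrm{ch}_2(E)-c_1(E)^2.$$
By Grothendieck–Riemann–Roch, passing from $\pi_*\mathcal O_X$ to $E$ adds $\delta\cdot H$ to $c_1$ and adds $\frac12(\delta^2-(d-1)\,\delta\cdot H)$ to $\mathrm{ch}_2$. So the right-hand side equals $d^2(d^2-1)/12-dq$. On the other hand,
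$$\sum_{j\le d-2}\dim S_j+\sum_{j\le d-3}\dim S_j=\binom{d+2}4+\binom{d+1}4=\frac{d^2(d^2-1)}{12}.$$
The Hilbert function of $R_\delta$ is symmetric about $d-2$. Subtracting the two expressions therefore gives $\dim R_\delta\le dq$. ∎

**Corollary 5.2.** *The Zariski tangent space to $\mathrm{NL}(\delta)$ has codimension less than $2q$.*

*Proof.* The codimension is $\rho=\dim R_{\delta,d}=\dim R_{\delta,d-4}$. For $j\le d-4$, Lemma 3.4 gives $\dim R_{\delta,j}\ge\rho\binom{j+3}3\big/\binom{d-1}3$. Hence
$$dq\ge\dim R_\delta>2\sum_{j\le d-4}\dim R_{\delta,j}\ge\frac{d\rho}2.\qquad∎$$

**Example 5.3.** If $X$ contains the line $x=y=0$, write $f=xg_1+yg_2$. For the class of this line, $R_\delta=S/(x,y,g_1,g_2)$, and both sides of Theorem 5.1 equal $(d-1)^2$.

The algebra $R_\delta$ is defined for Hodge classes on hypersurfaces of any even dimension. Our proof needs a line bundle and does not extend to them.

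**Question 5.4.** Is $\dim R_\delta\le d\,|\delta_{\rm prim}^2|$ for every integral Hodge class in the middle cohomology of a smooth hypersurface of degree $d$ and even dimension?

## References

[ACGH85] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of algebraic curves I*, Springer, 1985.

[BBG22] I. Bena, C. Brodie, M. Graña, *D7 moduli stabilization: the tadpole menace*, arXiv:2112.00013.

[BBGL21] I. Bena, J. Blåbäck, M. Graña, S. Lüst, *The tadpole problem*, arXiv:2010.10519.

[Be+24] K. Becker et al., *Tadpole conjecture in non-geometric backgrounds*, arXiv:2407.16758.

[BNR89] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. Reine Angew. Math. 398 (1989).

[CDE09] A. Collinucci, F. Denef, M. Esole, *D-brane deconstructions in IIB orientifolds*, arXiv:0805.1573.

[FL26] H. Fortin, D. López Garcia, *Hodge theory and $G_4$ fluxes in weighted projective spaces: Galois action*, arXiv:2606.05530.

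[FT21] S. Feyzbakhsh, R. P. Thomas, *An application of wall-crossing to Noether–Lefschetz loci*, with an appendix by C. Voisin, arXiv:1912.01644.

[GM23] T. W. Grimm, J. Monnee, *Finiteness theorems and counting conjectures for the flux landscape*, arXiv:2311.09295.

[GT06] B. Green, T. Tao, *Compressions, convex geometry and the Freiman–Bilu theorem*, Q. J. Math. 57 (2006).

[Har80] R. Hartshorne, *Stable reflexive sheaves*, Math. Ann. 254 (1980).

[HL10] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge, 2010.

[KK12] K. Kaveh, A. G. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).

[LLPZ26] C. Li, Z. Liu, A. Perry, X. Zhao, *Generalized Bogomolov–Gieseker inequalities via Frobenius*, arXiv:2610.18595.

[LM09] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

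[MS21] H. Movasati, E. C. Sertöz, *On reconstructing subvarieties from their periods*, Rend. Circ. Mat. Palermo 70 (2021).

[OAI26] OpenAI, *Prescribed large-volume charges on threefolds with trivial canonical bundle*, preprint, 2026.

[Rei88] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).

[Tod13] Y. Toda, *Bogomolov–Gieseker-type inequality and counting invariants*, J. Topol. 6 (2013).

[Voi03] C. Voisin, *Hodge theory and complex algebraic geometry II*, Cambridge, 2003.
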